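\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\F{{\mathbb F}}
\def\LL{{\cal L}}
\def\OO{{\cal O}}
\def\Z{{\cal Z}}
\def\J{{\cal J}}
\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prob}[defi]{Problem}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title{Group identities on the units of algebraically generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jespers, Riley and Siciliano asked whether an algebra generated by
algebraic elements must be locally finite when its units satisfy a
group identity. We prove the following.
\begin{enumerate}
\item The answer is affirmative over every infinite field and, for each
given identity, over all but finitely many finite fields.
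\item It is affirmative over every field if the generators are
nilpotent, idempotent or quadratic.
\item Over an uncountable field, an algebra generated by algebraic
elements either has a non-Abelian free group of units or is algebraic
and commutative modulo a nil ideal.
\end{enumerate}
\medbreak
\noindent 2020 {\em Mathematics Subject Classification}.
16U60; 16R50; 16N40; 17B35; 20E05.
\end{abstract}

\section{Introduction}
Throughout, $A$ is an associative algebra with unity over a field $\F$,
and $A^\times$ is its group of units. A group identity is an equation
$w=1$, where $w(x_1,\ldots,x_n)$ is a nontrivial reduced word in a free
group. By the {\em degree} of the identity we mean the largest number of
times that a single variable occurs in $w$, with either sign. One calls
$A$ a GI-algebra when some group identity holds in $A^\times$.

We say that $A$ is algebraically generated if it has a generating set
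consisting of elements algebraic over $\F$, and that it is locally
finite if its finitely generated subalgebras are finite-dimensional.
The subgroup of $A^\times$ generated by the algebraic units is denoted
by $G(A)$. We write $\Z(A)$ and $\J(A)$ for the center and the Jacobson
radical. A non-matrix identity is a polynomial identity that fails in
$M_2(\F)$. Domains need not be commutative, and unadorned tensor
products are over $\F$.

The study of GI-algebras grew out of Hartley's conjecture on group
algebras of periodic groups (see \cite{GJV,GSV}). Liu \cite{Liu} showed
that algebraic GI-algebras are locally finite, and over infinite fields
their structure is well understood.

\begin{prop}[{\cite[Proposition 1.1]{JRS}}]\label{known}
For an algebraic algebra $A$ over an infinite field of characteristic
$p\ge0$, each of the following statements implies the others.
\begin{enumerate}
\item $A$ is a GI-algebra.
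\item Some non-matrix identity holds in $A$.
\item If $p=0$, then $A^\times$ is solvable; if $p>0$, then
$(x^{-1}y^{-1}xy)^{p^t}=1$ holds in $A^\times$ for some $t$.
\item If $p=0$, then $A$ is solvable as a Lie algebra; if $p>0$, then
$([x,y]z)^{p^t}=0$ holds in $A$ for some $t$.
\end{enumerate}
When they hold, the nilpotent elements of $A$ form a locally nilpotent
ideal with commutative quotient.
\end{prop}

Jespers, Riley and Siciliano asked whether it is enough for the
generators to be algebraic.

\begin{prob}[{\cite[Problem 1.3]{JRS}}]\label{prob}
Must a GI-algebra be locally finite if it is generated by algebraic
elements?
\end{prob}

They pointed out that the answer was unknown even over infinite fields.
Over such fields it was known to be positive for algebras generated by
nilpotent elements \cite{BRT}, for group algebras of groups generated by
periodic elements \cite{DJJ} and, if the field is also perfect, for
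enveloping algebras of algebraically generated restricted Lie algebras
\cite[Theorem 3.1]{JRS}. Over finite fields, \cite[Theorem 2.4]{JRS}
treats the algebra generated by a Lie algebra of nilpotent elements when
the group of units is solvable or bounded Engel. Our main result is the
following.

\begin{thm}\label{main}
Let $A$ be an algebraically generated algebra over $\F$, and suppose that
$A^\times$, or merely $G(A)$, satisfies a group identity of degree $d$.
If $\F$ is infinite, or more generally if $|\F|\ge d+2$, then $A$ is
locally finite.
\end{thm}

Consequently, in any GI-algebra over such a field the algebraic elements
form a subalgebra, and Proposition \ref{known} holds for all
algebraically generated algebras. The method also gives an alternative
in the spirit of Tits \cite{Tits}, with no assumption of finite
dimension.

\begin{thm}\label{tits}
Let $A$ be an algebraically generated algebra over an uncountable field.
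If $A^\times$ has no non-Abelian free subgroup, then $A$ is commutative
modulo a nil ideal. In particular, $A$ is algebraic.
\end{thm}

The main tool in the earlier work is the supply of units $1+a$ with
$a^2=0$. It says nothing about a domain generated by two finite field
extensions of $\F$, and Section 2 shows that this is the only remaining
difficulty, over any field. Amitsur's theorem on division rings with
infinite center \cite{Am66} does not help here: a domain need not embed
in a division ring, and there is no reason for a group identity to pass
to one. In Section 3 we instead create square-zero elements by extending
scalars and degenerating conjugates of units. Their products can be
computed inside the original domain, and so are not nilpotent. The last
section contains applications to restricted enveloping algebras.

We do not settle Problem \ref{prob} in full. The case left open is that
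of a finite field with at most $d+1$ elements, when the minimal
polynomial of some generator has an irreducible factor of degree at least
three (see Theorem \ref{quad} and Problem \ref{last}).

\section{GI-algebras over arbitrary fields}

Let $\LL(A)$ be the sum of the locally finite ideals of $A$. We use the
following facts from \cite[Section 6.4]{He}. The ideal $\LL(A)$ is
locally finite and contains every locally finite one-sided ideal. Local
finiteness is preserved by extensions, so $\LL(A/\LL(A))=0$. An algebraic
algebra of bounded degree is locally finite.

We also use the fact that a free product $H_1*H_2$ with $|H_1|\ge3$ and
$|H_2|\ge2$ has a non-Abelian free subgroup, and therefore satisfies no
group identity.

\begin{thm}\label{red}
Let $A$ be an algebraically generated algebra over any field. If $G(A)$
satisfies a group identity, then $A/\LL(A)$ is reduced.
\end{thm}

The proof rests on three lemmas. The second one, and the opening steps
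of the third, follow arguments from \cite{GJV,GSV,BRT,Liu}. For algebras
generated by units over an infinite field, the corresponding result is
\cite[Theorem 1.3]{DJJ}.

\begin{lem}\label{lift}
A surjective homomorphism of finite-dimensional commutative algebras is
surjective on units. If $I$ is an algebraic ideal of $A$, then $G(A)$
maps onto $G(A/I)$.
\end{lem}
\Proof The first claim holds because such an algebra is a direct product
of local algebras. If $a+I$ is an algebraic unit, then $a$ is algebraic,
and the first claim applies to $\F[a]\to\F[a+I]$. \qed

\begin{lem}\label{sq}
Suppose that $G(A)$ satisfies a group identity. Then $bac\in\LL(A)$
whenever $a^2=bc=0$.
\end{lem}
\Proof The algebra $R=\F\langle x,y\rangle/(x^2,y^2)$ has a basis of
alternating words in $x$ and $y$. Consider the subgroups
$$H_1=1+\F x+\F xyx,\qquad H_2=1+\F y$$
of $R^\times$. The given word $w$ takes a nontrivial value
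$h_1\cdots h_m$ in $H_1*H_2$, where the $h_j\ne1$ lie alternately in the
two factors. In $R$, the element $\rho=h_1\cdots h_m-1$ has a unique
longest word $z$, obtained by multiplying the longest words of the $h_j$.
Every alternating word longer than $z$ contains $z$. Hence $R/(\rho)$ is
finite-dimensional, and $f(xy)\in(\rho)$ for some nonzero polynomial $f$.

Any homomorphism $R\to A$ sends $H_1$ and $H_2$ into $G(A)$, and so kills
$\rho$. Thus $f(aa')=0$ for all square-zero elements $a,a'$ of $A$. Now
let $a^2=bc=0$ and $r\in A$. Then $(crb)^2=0$ and
\begin{equation}\label{shift}
(bacr)^{j+1}=b\,(a\cdot crb)^j\,acr\qquad(j\ge0).
\end{equation}
Therefore $bacr\,f(bacr)=0$. The right ideal $bacA$ is algebraic of
bounded degree, so it lies in $\LL(A)$. \qed

\begin{lem}\label{ifp}
Let $A$ be semiprime and algebraically generated. If $bac=0$ whenever
$a^2=bc=0$, then $A$ is reduced.
\end{lem}
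\Proof Let $e$ be an idempotent. Taking $b=e$, $c=1-e$ and $a=er(1-e)$
gives $eA(1-e)=0$. By symmetry, all idempotents are central.

Let $bc=0$. For $u\in A^\times$ and $r\in A$, the element $u(crb)u^{-1}$
has square zero. Hence
\begin{equation}\label{inv}
(buc)\,A\,(bu^{-1}c)=0.
\end{equation}
It follows that $bac=0$ for every nilpotent $a$. Indeed, by induction on
the index of nilpotency we may assume that $ba^jc=0$ for $j\ge2$. Then
(\ref{inv}) with $u=1-a$ gives $(bac)A(bac)=0$, and $A$ is semiprime.

We claim next that $b\,\F[a]\,c=0$ for every algebraic $a$. Let $S$ be
one of the local direct factors of $\F[a]$, with identity $\varepsilon$
and residue field $K$. Let $P$ be a prime ideal of $A$. The subspace
$\{k\in S\mid bkc\in P\}$ contains the radical of $S$, so it is the
preimage of a subspace $V$ of $K$. Since $\varepsilon$ is central,
$b(1-\varepsilon)c=0$. Applying (\ref{inv}) to $u=k+1-\varepsilon$, with
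$k\in S^\times$, we see that each element of $K^\times$ either lies in $V$
or has its inverse in $V$.

This forces $V=K$. If $\F$ is finite, the reason is that $|V|>|K|/2$.
Suppose that $\F$ is infinite and $k\in K\setminus V$. As $1\in V$, we
have $k-\lambda\notin V$, and so $(k-\lambda)^{-1}\in V$, for all
$\lambda\in\F$. If $k$ has degree $n$, then any $n$ of these inverses are
linearly independent. They therefore span $\F(k)$, which contradicts
$k\notin V$. Thus $bSc$ lies in every prime ideal, and the claim follows.

We have shown that $bc=0$ implies $(ba)c=0$ for every algebraic $a$.
Repeating this along a product of generators gives $bAc=0$. In
particular, $x^2=0$ implies $xAx=0$, and so $x=0$. \qed

\noindent{\sl Proof of Theorem \ref{red}.} By Lemma \ref{lift} we may
assume that $\LL(A)=0$. Then $A$ is semiprime, and Lemmas \ref{sq} and
\ref{ifp} apply. \qed

The next lemma passes from reduced algebras to domains.

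\begin{lem}\label{dom}
Let $A$ be a noncommutative reduced algebra generated by a set $X$ of
algebraic elements. Then there is a noncommutative domain $D$, generated
by two subfields $K_1$ and $K_2$, such that each $K_i$ is a homomorphic
image of $\F[a_i]$ for some $a_i\in X$, and
$\langle K_1^\times,K_2^\times\rangle$ is a homomorphic image of a
subgroup of $G(A)$.
\end{lem}
\Proof Choose noncommuting $a_1,a_2\in X$. A reduced ring is a subdirect
product of domains \cite[Theorem 12.7]{Lam}, so $a_1$ and $a_2$ still
fail to commute in some domain which is a quotient of $A$. The image
$K_i$ of $\F[a_i]$ is a finite-dimensional commutative domain, and hence a
field. Let $D$ be generated by $K_1$ and $K_2$, and apply Lemma
\ref{lift}. \qed

\begin{thm}\label{quad}
Let $\F$ be finite, and let $A$ be generated by algebraic elements whose
minimal polynomials have no irreducible factor of degree greater than
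two. If $G(A)$ satisfies a group identity, then $A$ is locally finite.
\end{thm}
\Proof Suppose not. Then $A/\LL(A)$ is not locally finite. Being
algebraically generated, it cannot be commutative. By Theorem \ref{red}
and Lemmas \ref{lift} and \ref{dom}, there is a noncommutative domain $D$
generated by quadratic extensions $K_1=\F[a]$ and $K_2=\F[b]$ such that
$\langle K_1^\times,K_2^\times\rangle$ satisfies an identity $w=1$.

The amalgamated product $K_1^\times*_{\F^\times}K_2^\times$ maps onto the
free product of two groups of order $|\F|+1\ge3$. Thus $w$ takes a value
in the amalgamated product outside $\F^\times$. This gives a relation
$h_1\cdots h_m=1$ in $D$, where $m\ge1$ and the $h_j$ lie alternately in
$K_1\setminus\F$ and $K_2\setminus\F$. Expanding it expresses an
alternating word of length $m$ in $a$ and $b$ as a linear combination of
shorter words. Every word of length greater than $m$ contains this word,
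or $a^2$, or $b^2$, and so is also a combination of shorter words. Hence
$D$ is finite. It is then commutative by Wedderburn's theorem, a
contradiction. \qed

In Theorem \ref{red} one cannot replace $\LL(A)$ by a nil ideal, as the
algebra $M_2(\F)$ over a finite field shows.

\section{GI-algebras over large fields}

Let $S_1$ and $S_2$ be finite-dimensional commutative subalgebras of $A$.
For a field extension $E$ of $\F$, put
$$U(E)=\big\langle\,(S_1\otimes E)^\times,\ (S_2\otimes E)^\times\,
\big\rangle\ \le\ (A\otimes E)^\times .$$
Theorems \ref{main} and \ref{tits} will both be deduced from the
following result, in which $S_i=K_i$.

\begin{thm}\label{free}
Let $D$ be a noncommutative domain over any field $\F$, generated by two
subfields $K_1$ and $K_2$ that are finite extensions of $\F$. Then $U(E)$
has a non-Abelian free subgroup for some field extension $E$ of $\F$.
\end{thm}

The proof is divided into lemmas. The first is the usual leading-term
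argument (compare \cite{GJV,BRT}).

\begin{lem}\label{ping}
Let $\F$ be infinite, and let $a,b\in A$ satisfy $a^2=b^2=0$. If $ab$ is
not nilpotent, then the subgroup of $A[t]^\times$ generated by $1+\F ta$
and $1+\F tb$ has a non-Abelian free subgroup.
\end{lem}
\Proof In an alternating product of $m\ge1$ nontrivial elements of these
two groups, the coefficient of $t^m$ is a nonzero multiple of an
alternating word in $a$ and $b$. This word is nonzero, since it occurs in
a power of $ab$. So the two groups generate their free product. \qed

We now make two reductions in Theorem \ref{free}. First, we may assume
that $\F$ is infinite. For, if $z$ is an indeterminate, then
$D\otimes\F(z)$ is a domain generated by the fields $K_i\otimes\F(z)$, and
it gives the same groups $U(E)$ for $E\supseteq\F(z)$.

Second, we may assume that $K_1\cap\Z(D)=\F$. To see this, put
$\F'=K_1\cap\Z(D)$, and regard $D$ as the $\F'$-algebra generated by the
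fields $K_1$ and $K_2\F'$. For $E\supseteq\F'$, Lemma \ref{lift} shows that
the map $D\otimes E\to D\otimes_{\F'}E$ sends the old group $U(E)$ onto the
new one. Free subgroups lift along surjections.

These assumptions remain in force until Theorem \ref{free} is proved.
Since $D$ is not commutative, $K_1\ne\F$. So we can fix a field $K$, with
$\F\subsetneq K\subseteq K_1$, such that either $K$ is separable over
$\F$, or $\F$ has characteristic $p>0$ and $K=\F(a)$ with $a^p\in\F$. This
field is not central in $D$. Let $C$ be its centralizer in $D$. The
algebra $B=D\otimes K$ acts on $D$ by
$$(y\otimes k)\cdot v=yvk,$$
and this action commutes with right multiplication by $C$. We identify $D$
with $D\otimes1$. Let $t$ and $s$ be indeterminates.

\begin{lem}\label{root}
There is an element $\xi\in B$ with the following properties.
\begin{enumerate}
\item We have $\xi^2=0$ and $0\ne\xi\cdot D\subseteq C$.
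\item The subgroup of $(D\otimes K(t))^\times$ generated by $U(\F)$ and
$1+\F t\xi$ is a homomorphic image of a subgroup of $U(K(t,s))$.
\end{enumerate}
\end{lem}
\Proof Suppose first that $K=\F(a)$ with $a^p\in\F$. Put
$$\xi=(a\otimes1-1\otimes a)^{p-1}.$$
Then $\xi^2=0$, and $\xi$ acts on $D$ as $\delta^{p-1}$, where
$\delta(v)=av-va$. As $\delta^p=0$, we have $\xi\cdot D\subseteq C$. Since
$\delta$ is nonzero and nilpotent, there is $u\in D$ with
$\delta(u)\ne0=\delta^2(u)$. The Leibniz rule gives
$$\delta^{p-1}(u^{p-1})=(p-1)!\,\delta(u)^{p-1}\ne0 .$$
This proves (1). Part (2) is immediate, because
$1+\F t\xi\subseteq(K_1\otimes K(t))^\times$.

Now suppose that $K$ is separable. Let $e=\sum k_i\otimes k_i'\in K\otimes K$
be the separability idempotent. Thus $\sum k_ik_i'=1$, and
$(k\otimes1)e=(1\otimes k)e$ for $k\in K$. The map $\pi(v)=e\cdot v$ is a
$C$-bimodule projection of $D$ onto $C$. As $K$ is not central, there is
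$b\in K_2\setminus C$. Put
$$\xi=e\,b\,(1-e),\qquad u=b-\pi(b)\ne0 .$$
Then $\xi^2=0$ and
$$\xi\cdot v=\pi(bv)-\pi(b)\pi(v)=\pi(uv)\in C\qquad(v\in D).$$
To finish (1), it suffices to show that $I=\{y\in D\mid\pi(yD)=0\}$ is
zero. This is a right ideal with $KI\subseteq I$ and $I\cap C=0$. Let
$\Omega$ be an algebraic closure of $\F$, and let $e_1,\ldots,e_n$ be the
primitive idempotents of $K\otimes\Omega\cong\Omega^n$. The elements of
$e_i(I\otimes\Omega)e_i$ commute with $K$, so they lie in
$(I\cap C)\otimes\Omega=0$. For $y_1,\ldots,y_n\in I$ we have
$$y_1\cdots y_n=\sum e_{i_0}y_1e_{i_1}y_2\cdots y_ne_{i_n}.$$
In each term two of the $n+1$ indices coincide, so each term vanishes.
Thus $I^n=0$, and $I=0$ because $D$ is a domain.

For (2), let $\OO$ be the localization of $K(t)[s]$ at the ideal $(s)$,
and let
$$H=U(K(t,s))\cap(D\otimes\OO)^\times .$$
Setting $s=0$ maps $H$ homomorphically into $(D\otimes K(t))^\times$, and
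the image contains $U(\F)$. The element $\kappa=e+s(1-e)$ is a unit of
$K_1\otimes K(t,s)$, with inverse $e+s^{-1}(1-e)$. For $y\in D\otimes\OO$,
\begin{equation}\label{limit}
\kappa(1+sy)\kappa^{-1}=1+ey(1-e)+s\big(eye+(1-e)y(1-e)\big)+s^2(1-e)ye .
\end{equation}
Let $\lambda\in\F$ and $h=1+s\lambda tb$. Since $s$ lies in the Jacobson
radical of $K_2\otimes\OO$, the element $h$ is a unit there, and
$h^{-1}=1+sy'$ with $y'\in K_2\otimes\OO$. By (\ref{limit}), both
$\kappa h\kappa^{-1}$ and its inverse lie in $D\otimes\OO$. Hence
$\kappa h\kappa^{-1}\in H$, and at $s=0$ it becomes $1+\lambda t\xi$. \qed

\begin{lem}\label{generic}
For every nonzero $\F$-linear map $\varphi:D\to D$ there is $g\in U(\F)$
such that $\varphi(g)\ne0$ and $\varphi(g^{-1})\ne0$.
\end{lem}
\Proof The group $U(\F)$ spans $D$. Hence $\varphi(g_0)\ne0$ for some
$g_0=k_1\cdots k_r$ with $k_j\in K_1^\times\cup K_2^\times$. Consider the
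polynomial
$$g(\lambda)=\big((1-\lambda)k_1+\lambda\big)\cdots
\big((1-\lambda)k_r+\lambda\big)\cdot
\big(1-\lambda+\lambda k_r^{-1}\big)\cdots
\big(1-\lambda+\lambda k_1^{-1}\big).$$
It satisfies $g(0)=g_0$ and $g(1)=g_0^{-1}$. Each factor has its
coefficients in $K_1$ or in $K_2$. Let $\nu\in\F[\lambda]$ be the product
of the norms of the factors, so that $\nu(1)\ne0$. There is
$\gamma\in D[\lambda]$ such that $g(\lambda)\in U(\F)$ and
$g(\lambda)^{-1}=\gamma(\lambda)/\nu(\lambda)$ for every $\lambda\in\F$ with
$\nu(\lambda)\ne0$. The polynomial $\varphi(g(\lambda))$ is nonzero at $0$,
and $\varphi(\gamma(\lambda))$ is nonzero at $1$. Since $\F$ is infinite,
some $\lambda\in\F$ is a root of neither of these, nor of $\nu$. \qed

\noindent{\sl Proof of Theorem \ref{free}.} Take $\xi$ as in Lemma
\ref{root}, put $\varphi(v)=\xi\cdot v$, and take $g$ as in Lemma
\ref{generic}. The element $\eta=g\xi g^{-1}$ of $B$ has square zero. The
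map $\varphi$ is right $C$-linear with values in $C$. Hence, for $c\in C$,
$$(\xi\eta)\cdot c=\varphi\big(g\,\varphi(g^{-1}c)\big)
=\varphi(g)\varphi(g^{-1})\,c\in C .$$
It follows that
$$(\xi\eta)^m\cdot1=\big(\varphi(g)\varphi(g^{-1})\big)^m\ne0
\qquad(m\ge1),$$
because $D$ is a domain. By Lemma \ref{ping}, the group generated by
$1+\F t\xi$ and its conjugate $1+\F t\eta$ has a non-Abelian free subgroup.
By Lemma \ref{root}(2), so does $U(K(t,s))$. \qed

It remains to return from $E$ to $\F$. We go back to the notation at the
beginning of the section. Part (2) of the next lemma is a countability
argument of the kind used by Chiba \cite{Ch} for division rings.

\begin{lem}\label{descent}
Let $E$ be a field extension of $\F$.
\begin{enumerate}
\item Suppose that $S_1$ and $S_2$ are fields and that $U(\F)$ satisfies an
identity $w=1$ of degree $d$. If $|\F|\ge d+2$, then $U(E)$ satisfies
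$w=1$.
\item If $\F$ is uncountable and $U(E)$ has a non-Abelian free subgroup,
then so does $U(\F)$.
\end{enumerate}
\end{lem}
\Proof Let $g_1,\ldots,g_n\in U(E)$. Write each $g_i$ as a product of units
of $S_1\otimes E$ and $S_2\otimes E$, and list all the factors, with
repetitions, as $y_1,\ldots,y_M$. We regard the $y_j$ as independent
variables, with $y_j$ ranging over the units of $T_j\otimes E$, where $T_j$
is $S_1$ or $S_2$. A word $w(g_1,\ldots,g_n)$ of degree $d$ becomes a word
$W(y_1,\ldots,y_M)$. Each $y_j$ occurs in $W$ at most $d$ times, however
large $M$ may be.

Use coordinates with respect to $\F$-bases of the $T_j$, and let $\nu$ be
the product of the norms of the $y_j$. The inverse of $y_j$ is a
polynomial in its coordinates divided by its norm. Hence
$f_w=\nu^d(W-1)$ is a polynomial in the coordinates, with coefficients
in $A$.

For (2), let $g_1$ and $g_2$ generate a free group of rank two. Then
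$f_w\ne0$ for every nontrivial word $w$ in two variables. Over an
uncountable field, countably many nonzero polynomials have a common point
at which none of them vanishes. Such a point for $\nu$ and all the $f_w$
gives a free pair in $U(\F)$.

For (1), suppose first that $\F$ is infinite. The polynomial $\nu f_w$
vanishes at all $\F$-points. Hence $f_w=0$, as required.

Finally, let $|\F|=q$ be finite. We may enlarge $E$ so that it is
algebraically closed, and we fix embeddings of the $T_j$ in $E$. Put
$n_j=[T_j:\F]$. The primitive idempotents $e_{ji}$ $(0\le i<n_j)$ of
$T_j\otimes E$ can be numbered so that $k\otimes1=\sum_ik^{q^i}e_{ji}$ for
$k\in T_j$. Write $y_j=\sum_it_{ji}e_{ji}$. Then $W-1$ is a Laurent
polynomial in the $t_{ji}$, with coefficients in $A\otimes E$. If $y_j$ and
$y_j^{-1}$ occur $d_j^+$ and $d_j^-$ times in $W$, then all exponents of
$t_{ji}$ lie between $-d_j^-$ and $d_j^+$.

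Consider two distinct monomials with exponents in these ranges. Their
exponents differ by integers $\delta_{ji}$ with $|\delta_{ji}|\le d\le q-2$.
If $j$ is chosen so that some $\delta_{ji}$ is nonzero, then
$$0<\Big|\sum_{i=0}^{n_j-1}\delta_{ji}q^i\Big|<q^{n_j}-1=|T_j^\times| .$$
As $T_j^\times$ is cyclic, the two monomials restrict to distinct
characters of $T_1^\times\times\cdots\times T_M^\times$. By hypothesis,
$W-1$ vanishes on this group. Distinct characters are linearly
independent, so every coefficient of $W-1$ is zero. \qed

\noindent{\sl Proof of Theorem \ref{main}.} Suppose that $A$ is not locally
finite. Then $A/\LL(A)$ is not commutative, and it is reduced by Theorem
\ref{red}. Lemmas \ref{lift} and \ref{dom} give a noncommutative domain,
generated by two finite extensions of $\F$, for which $U(\F)$ satisfies the
given identity. By Lemma \ref{descent}(1), so does every $U(E)$. This
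contradicts Theorem \ref{free}. \qed

\noindent{\sl Proof of Theorem \ref{tits}.} Units lift modulo a nil ideal,
so we may assume that $A$ has no nonzero nil ideal. In particular, $A$ is
semiprime. If $a^2=b^2=0$, then $ab$ is nilpotent. This follows from Lemmas
\ref{ping} and \ref{descent}(2), applied with $S_1=\F[a]$, $S_2=\F[b]$ and
$E=\F(t)$.

Now let $a^2=bc=0$. By (\ref{shift}), the right ideal $bacA$ is nil. Any
element of $AbacA$ therefore lies in $\J(A')$ for some finitely generated
subalgebra $A'$. As $\F$ is uncountable, $\J(A')$ is nil by a theorem of
Amitsur \cite{Am56}. Hence $AbacA$ is nil and $bac=0$. By Lemma \ref{ifp},
$A$ is reduced. If it were not commutative, then Lemma \ref{dom}, Theorem
\ref{free} and Lemma \ref{descent}(2) would give a non-Abelian free
subgroup of $A^\times$. \qed

In characteristic $p>0$ the converse of Theorem \ref{tits} also holds,
since $1+N$ is a $p$-group for every nil ideal $N$. Golod's nil algebras
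\cite{Go} then show that ``algebraic'' cannot be improved to ``locally
finite''. Some condition on the field is needed as well: the unit group of
$M_2(\overline{\F}_p)$ is periodic.

We record some consequences.

\begin{cor}\label{sub}
Let $A$ be any algebra over $\F$.
\begin{enumerate}
\item If $A^\times$ satisfies a group identity of degree $d$ and
$|\F|\ge d+2$, then the algebraic elements of $A$ form a locally finite
subalgebra.
\item If $\F$ is uncountable and $A^\times$ has no non-Abelian free
subgroup, then the algebraic elements of $A$ form a subalgebra.
\item If $A$ is a GI-algebra, then its nilpotent elements and idempotents
generate a locally finite subalgebra. Moreover, every Lie subalgebra of
$A$ consisting of nilpotent elements generates a locally nilpotent
associative algebra (without unity).
\end{enumerate}
\end{cor}
\Proof Apply Theorems \ref{main}, \ref{tits} and \ref{quad} to the
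subalgebras generated by the elements in question. The last assertion then
follows from Engel's theorem. \qed

The algebraic elements in (1) need not be central, even in a domain. For
example, let $\sigma$ be complex conjugation. The skew Laurent polynomial
ring ${\mathbb C}[z^{\pm1};\sigma]$ is a real algebra with the metabelian
unit group ${\mathbb C}^\times\rtimes\langle z\rangle$.

\begin{cor}\label{struct}
Proposition \ref{known} holds for every algebraically generated algebra
over an infinite field.
\end{cor}
\Proof It suffices to show that each of the four conditions makes $A$
algebraic. For (1) and (3) this is Theorem \ref{main}, and (4) implies (2).
Assume (2). By Posner's theorem, each prime quotient of $A$ has the same
identities as $M_n(\F)$ for some $n$, and necessarily $n=1$. Thus $A$ is
commutative modulo its prime radical, and so it is algebraic. \qed

\section{Applications to restricted enveloping algebras}

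Let $L$ be a restricted Lie algebra over a field $\F$ of characteristic
$p>0$, with restricted enveloping algebra $u(L)$. An element of $L$ is
called algebraic if the restricted subalgebra it generates is
finite-dimensional. Such an element is algebraic in $u(L)$. Hence $u(L)$ is
algebraically generated whenever $L$ is. By the PBW theorem, $u(L)$ is
locally finite exactly when the finitely generated restricted subalgebras
of $L$ are finite-dimensional, in which case we call $L$ locally finite.

Theorems \ref{main} and \ref{quad} now give the following extension of
\cite[Theorem 3.1 and Corollary 3.6]{JRS}. The field need not be perfect,
and no solvability or Engel condition is imposed.

\begin{cor}\label{ul}
Suppose that $u(L)^\times$ satisfies a group identity of degree $d$. Then
$L$ is locally finite in each of the following cases.
\begin{enumerate}
\item $L$ is algebraically generated and $|\F|\ge d+2$.
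\item $\F$ is arbitrary, and $L$ has a set of generators each of which is
$p$-nilpotent or satisfies $x^{[p]}=x$.
\end{enumerate}
\end{cor}

For algebraic $u(L)$ over an infinite field, \cite[Corollary 3.7]{JRS}
states that $u(L)$ is a GI-algebra precisely when conditions (2) and (3)
below hold. Combining this with Corollary \ref{ul}, we obtain a
classification.

\begin{cor}
Let $L$ be algebraically generated over an infinite field of characteristic
$p>0$. Then $u(L)$ is a GI-algebra if and only if all of the following
hold.
\begin{enumerate}
\item $L$ is locally finite.
\item Some restricted ideal $I$ of finite codimension in $L$ has
$\dim[I,I]<\infty$.
\item There is an integer $t$ such that $x^{[p]^t}=0$ for all $x\in[L,L]$.
\end{enumerate}
\end{cor}

The size of the field enters the proof of Theorem \ref{main} only through
Lemma \ref{descent}(1). By Theorem \ref{red} and Lemma \ref{dom}, a
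positive answer to the following question would settle Problem \ref{prob}
over all fields.

\begin{prob}\label{last}
Let $K_1$ and $K_2$ be finite subfields of a domain, and suppose that
$\langle K_1^\times,K_2^\times\rangle$ satisfies a group identity. Must
$K_1$ and $K_2$ commute?
\end{prob}

\end{document}
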